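\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\croc}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Convergence and bistability in neuronal networks]{Convergence to equilibrium and bistability in random neuronal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the McKean-Vlasov equation of a large excitatory network of leaky integrate-and-fire neurons with random firing times, without restriction on the strength of the coupling. For a class of convex firing functions which contains the powers and the exponentials, we construct a Lyapunov functional and prove that every solution with bounded initial support converges to an invariant distribution. The only couplings excluded form a null set, which is empty for super-linear powers. For an arbitrary non-decreasing $C^1$ firing function, we show that an invariant distribution is stable if the bifurcation curve has positive slope, and unstable if it has negative slope. These results give the global phase diagram for the firing function $\lambda x^\alpha$, for all $\alpha>1$, and prove the bistability observed numerically by Robert and Touboul.
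\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

\subsection{Integrate-and-Fire Neurons with Random Firing}
Consider $N$ neurons whose membrane potentials decay to $0$ at rate $1$. A neuron with potential $x$ fires at rate $b(x)$, where $b$ is non-decreasing. It is then reset to $0$, and each other neuron receives a kick of mean $J/N$. Robert and Touboul~\cite{RT} proved that, as $N$ gets large, the potential of a given neuron converges to the solution of
\begin{equation}\label{MV}
\diff Z(t)=\big[J\,\E(b(Z(t)))-Z(t)\big]\diff t-Z(t-)\,\mathcal{N}\big([0,b(Z(t-))],\diff t\big),
\end{equation}
where $\mathcal N$ is a Poisson process with rate $1$ on $\R_+^2$.

They computed the invariant distributions of Equation~\eqref{MV}. When $b(x)=\lambda x^\alpha$ with $\alpha>1$ and $J$ is large, there are at least two of them besides the silent state $\delta_0$. Their simulations for $\alpha=2$ suggest that the equation behaves like a scalar bistable ODE: the activity either dies out or settles at the upper state, and the lower state separates the two outcomes. The purpose of this paper is to prove this.

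The difficulty comes from the reset. A neuron with a higher potential fires sooner and then falls below the others, so the dynamics does not preserve order. The reset also acts as a delayed feedback, which produces oscillations in closely related models.

\subsection{Earlier work on the long-time behavior}
Mean-field limits of this type were also obtained by De Masi et al.~\cite{DGLP} and by Fournier and L\"ocherbach~\cite{FL}. Global convergence to a non-trivial state has been proved in the absence of leak~\cite{FL}, for small $J$ by Cormier, Tanr\'e and Veltz~\cite{CTV1}, and for $b(x)=\min(\lambda x,\lambda_*)$ and large $J$ by L\"ocherbach and Monmarch\'e~\cite{LM}. In each of these cases there is a single non-trivial invariant distribution.

For general $J$, the available results are local. Cormier~\cite{C} proved that an invariant distribution is stable if an explicit holomorphic function has no zero in a right half-plane; see~\cite{CLS} for an extension. He verified this condition under an assumption which, for Equation~\eqref{MV}, reads $b\geq 1$. For $b(x)=x^2$, he proved that there are exactly two non-trivial invariant distributions above a critical coupling, and he conjectured that one is stable and the other unstable. The long-time behavior for arbitrary $J$ is stated in~\cite{C} as an open question.

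With a more general drift, periodic solutions can appear through a Hopf bifurcation, see Cormier, Tanr\'e and Veltz~\cite{CTV2}. Their simulations show stable oscillations for the firing function $x^{10}$ when a constant external current is added to the leak. Drogoul and Veltz~\cite{DV} made similar observations with electrical synapses.

\subsection{Summary of the results}
The non-trivial invariant distributions $\pi_k$ are indexed by the solutions $k$ of a scalar equation $\cJ(k)=J$, where $k$ is the input received by a neuron. All initial distributions have bounded support.

\medskip\noindent{\bf Stability}\\
For every non-decreasing $C^1$ function $b$, the distribution $\pi_k$ is exponentially stable if $\cJ'(k)>0$ and unstable if $\cJ'(k)<0$ (Theorem~\ref{ThStab}). The spectral condition of~\cite{C} thus reduces to the sign of one number, and stability can only change at a critical point of $\cJ$.

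\medskip\noindent{\bf Global Convergence}\\
Assume that $b$ is convex, $b'$ is log-concave and $b'/b^2$ is log-convex. This covers $\lambda x^\alpha$ with $\alpha\geq1$, and the exponential rate $\lambda e^{\gamma x}$ commonly used in neuroscience~\cite[Chapter~9]{GKNP}. The main result, Theorem~\ref{ThConv}, states that \emph{every solution converges to an invariant distribution}, for all $J$ outside an explicit null set of degenerate values. In particular the network has no sustained oscillations.

The proof rests on a Lyapunov functional which involves the logarithmic derivative of the density and the mean time to the next spike. It is obtained by integrating over the whole family of stationary profiles. This general idea appears in the work of Zelenyak~\cite{Z} on parabolic equations and in the adapted entropies of Audusse and Perthame~\cite{AP}. Weighting by the solution of a dual problem is familiar from Michel, Mischler and Perthame~\cite{MMP}.

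\medskip\noindent{\bf Bistability}\\
For $b(x)=\lambda x^\alpha$ with $\alpha>1$, no value of $J$ is excluded. There is a threshold $J_c$ below which all solutions converge to $\delta_0$. Above it there are exactly three invariant distributions, and each solution converges to one of them. The silent state and the upper state are stable. The middle state is unstable, and the distributions that it attracts separate the two other basins (Theorem~\ref{ThPow}).

\medskip\noindent{\bf Outline of the paper}\\
Section~\ref{sec:model} collects the evolution equations. Local stability is studied in Section~\ref{sec:stab}, global convergence in Section~\ref{sec:conv} and power functions in Section~\ref{sec:pow}. The pointwise inequality behind the Lyapunov functional is proved in the Appendix.

\section{The Mean-Field Model}\label{sec:model}
Throughout the paper, $J>0$ and $b:\R_+\to\R_+$ is non-decreasing and $C^1$. The set $\cP_R$ of probability distributions on $[0,R]$ is endowed with the Wasserstein distance $W_1$, which metrizes weak convergence. The law of $Z(t)$ is denoted by $\Lambda(t)$. Constants $C$ may change from line to line.

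\begin{lemma}\label{LemEx}
For any $R>0$ there exists $R'$ such that, for $\Lambda(0)\in\cP_R$, Equation~\eqref{MV} has a unique solution with locally bounded support, and $\Lambda(t)\in\cP_{R'}$ for all $t\geq 0$. The map $\Lambda(0)\mapsto\Lambda(t)$ is continuous on $\cP_R$.
\end{lemma}
\begin{proof}
When $b$ and $b'$ are bounded, existence, uniqueness and Lipschitz dependence on $\Lambda(0)$ are proved in~\cite[Section~2]{C}. By truncation of $b$, an a priori bound is therefore enough. Let $a(t)=J\E(b(Z(t)))$. One has $Z\leq \bar x$, where $\bar x'=a-\bar x$ and $\bar x(0)=R$. The function $u=\bar x+\E(Z)$ satisfies
\[
u'+u=\E\big[(2J-Z)b(Z)\big]\leq 2Jb(2J).
\]
One can take $R'=2\max(R,J,Jb(2J))$.
\end{proof}

\subsection*{Evolution Equations}
We work with the measure $w(t)=J\Lambda(t)$, of mass $J$, and with the input $a(t)=\croc{w(t),b}$. For a $C^1$ function $\phi$,
\begin{equation}\label{weak}
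\frac{\diff}{\diff t}\croc{w(t),\phi}=a(t)\phi(0)+\croc{w(t),\cL_{a(t)}\phi},\qquad \cL_k\phi=(k-x)\phi'-b\phi .
\end{equation}
In particular $a$ is $C^1$. For $s\leq t$, define
\begin{align*}
x_{s,t}(x)&=xe^{s-t}+\int_s^te^{u-t}a(u)\diff u,\\
P_{s,t}\phi(x)&=\phi(x_{s,t}(x))\exp\left(-\int_s^tb(x_{s,u}(x))\diff u\right).
\end{align*}
Since $\partial_sP_{s,t}\phi=-\cL_{a(s)}P_{s,t}\phi$, one has
\begin{equation}\label{mild}
\croc{w(t),\phi}=\croc{w(t_0),P_{t_0,t}\phi}+\int_{t_0}^ta(s)P_{s,t}\phi(0)\diff s .
\end{equation}
If $a$ is bounded and $a\geq k$, then $x_{s,t}(x)\geq k(1-e^{s-t})$. With norms taken on suitable compact intervals, this gives
\begin{equation}\label{decay}
\|P_{s,t}\phi\|_{C^1}\leq Ce^{-b(k)(t-s)}\|\phi\|_{C^1}.
\end{equation}

\subsection*{Invariant Distributions}
Let $k>0$ with $b(k)>0$. For the constant input $k$ we write $P_t=P_{0,t}$. The mean time to the next spike is
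\[
m_k(x)=\int_0^\infty P_t1(x)\diff t,\qquad \cL_km_k=-1,
\]
and we set $n_k=-m_k'\geq0$. Define
\[
w_k(x)=\exp\left(\int_0^x\frac{1-b(u)}{k-u}\diff u\right)\text{ on }[0,k),\qquad \cJ(k)=k\,m_k(0),
\]
with $w_k=0$ on $[k,\infty)$. The substitution $x=k(1-e^{-t})$ gives $\croc{w_k,\phi}=k\int_0^\infty P_t\phi(0)\diff t$. Hence
\begin{equation}\label{stat}
\croc{w_k,1}=\cJ(k),\qquad\croc{w_k,b}=k,\qquad k\phi(0)+\croc{w_k,\cL_k\phi}=0 .
\end{equation}
By Relation~\eqref{mild}, the invariant distributions are the $\pi_k=w_k/J$ with $\cJ(k)=J$, together with $\delta_0$ if $b(0)=0$. This is the description given in~\cite{RT}.

The last identity of~\eqref{stat}, applied to $w_l$ and $\phi=m_k$, gives
\begin{equation}\label{slope}
m_k(0)-\croc{w_l,n_k}=\frac{\cJ(l)-\cJ(k)}{l-k},\qquad m_k(0)-\croc{w_k,n_k}=\cJ'(k).
\end{equation}
By differentiating $s\mapsto\croc{w(s)-w_k,P_{s,t}\phi}$, one also gets
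\begin{equation}\label{duh}
\croc{w(t)-w_k,\phi}=\croc{w(t_0)-w_k,P_{t_0,t}\phi}+\int_{t_0}^t(a(s)-k)D_{s,t}\phi\diff s,
\end{equation}
where $D_{s,t}\phi=P_{s,t}\phi(0)+\croc{w_k,(P_{s,t}\phi)'}$. For the constant input $k$ we write $D_t=D_{0,t}$.

\section{Stability of Invariant Distributions}\label{sec:stab}
In this section $k$ is fixed and $\cJ(k)=J$. Let $G(t)=D_t1$, and let $\widehat G$ be its Laplace transform. This is the characteristic function found by Cormier~\cite{C}. Both $G$ and $G'=-D_tb$ decay exponentially. Moreover $G(0)=1$, and $\widehat G(0)=\cJ'(k)$ by Relation~\eqref{slope}. Put
\[
h(t)=b(k(1-e^{-t})),\qquad H(t)=\exp\left(-\int_0^th(u)\diff u\right).
\]
We start with the inequality that will exclude imaginary zeros.

\begin{lemma}\label{LemTrig}
Assume that $b(k)>1$. For $\omega>0$, let
\[
p(u)=\int_0^\infty H(u+t)(1-\cos\omega t)\diff t,\qquad M(u)=\int_u^\infty e^sp(s)\diff s .
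\]
Then $p>0$, $p'<0$, and $u\mapsto e^up(u)/M(u)$ is non-decreasing on $\R_+$.
\end{lemma}
\begin{proof}
The signs of $p$ and $p'$ are clear. The function $c(t)=t^2/2-(1-\cos\omega t)/\omega^2$ satisfies $c''=1-\cos\omega t$ and
\[
c'^2-cc''=\Big(t\cos\frac{\omega t}2-\frac2\omega\sin\frac{\omega t}2\Big)^2 .
\]
Hence $c'/c$ decreases from $+\infty$ to $0$.

Let $q(u)=\int_u^\infty p(s)\diff s=\int_0^\infty H(u+t)c'(t)\diff t$. Fix $u$, and put $\kappa=p(u)/q(u)$ and
\[
K(t)=\int_0^tH(u+s)(c''-\kappa c')(s)\diff s,
\]
so that $K(0)=K(\infty)=0$. Let $t_*$ be the point where $c'=\kappa c$. For $t\leq t_*$, an integration by parts gives
\[
K(t)=H(u+t)(c'-\kappa c)(t)+\int_0^t(hH)(u+s)(c'-\kappa c)(s)\diff s\geq0 .
\]
For $t\geq t_*$ one has $c''\leq c'^2/c\leq\kappa c'$, so $K$ decreases to $0$. Thus $K\geq 0$ on $\R_+$. Since $h$ is non-decreasing,
\[
-p'(u)-\kappa p(u)=\int_0^\infty h(u+t)K'(t)\diff t=-\int_0^\infty h'(u+t)K(t)\diff t\leq0 .
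\]
This holds for every $u$ and means that $q$ is log-concave. Therefore $q(u+t)\leq q(u)e^{-\kappa t}$. If $\kappa>1$,
\[
e^{-u}M(u)=q(u)+\int_0^\infty e^tq(u+t)\diff t\leq\frac{p(u)}{\kappa-1}.
\]
In all cases $e^up/M\geq\kappa-1\geq-p'/p-1$ at $u$. This says that the logarithmic derivative of $e^up/M$ is non-negative.
\end{proof}

\begin{proposition}\label{PropSpec}
If $\cJ'(k)>0$, then $\widehat G$ has no zero in $\{\Re\xi\geq0\}$. If $\cJ'(k)=0$ and $b(k)\leq1$, its only zero in this half-plane is $0$.
\end{proposition}
\begin{proof}
Let $\ell=b(k)$, and assume first that $\ell\leq1$. Then $w_k\geq1$ on $[0,k)$. Since $P_t1(k)=e^{-\ell t}$,
\[
e^{\ell t}G(t)=1+\int_0^k(w_k(x)-1)\,e^{\ell t}(P_t1)'(x)\diff x .
\]
For $x\leq k$, the quantity
\[
-e^{\ell t}(P_t1)'(x)=\exp\left(\int_0^t\big[\ell-b(x_{0,u}(x))\big]\diff u\right)\int_0^te^{-u}b'(x_{0,u}(x))\diff u
\]
is non-decreasing in $t$. The function $g=-G'-\ell G$ is thus non-negative, and $(\xi+\ell)\widehat G(\xi)=1-\widehat g(\xi)$. Its integral is $1-\ell\cJ'(k)\leq1$. Hence $\Re\,\widehat g(\xi)<1$ if $\Re\xi\geq0$ and $\xi\neq0$, which proves both claims.

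Assume now that $\ell>1$ and $\cJ'(k)>0$. At $x=k(1-e^{-u})$ one has $w_k(x)=e^uH(u)$ and $P_t1(x)=H(u+t)/H(u)$. An integration by parts shows that $G=G_1$, where
\[
G_\gamma(t)=\int_0^\infty(h(u)-\gamma)e^uH(u+t)\diff u,\qquad 0\leq\gamma\leq1 .
\]
The function $G_0$ is positive and decreases to $0$. Thus $\xi\widehat G_0(\xi)=\int_0^\infty|G_0'(t)|(1-e^{-\xi t})\diff t$, and $\widehat G_0$ has no zero in the half-plane. For all $\gamma$, one has $\widehat G_\gamma(0)\geq\cJ'(k)>0$. Moreover $\xi\widehat G_\gamma(\xi)\to G_\gamma(0)\geq1$ at infinity in the half-plane, uniformly in $\gamma$. By the argument principle, it is enough to show that $\widehat G_\gamma(i\omega)\neq0$ for $\omega>0$.

If $\widehat G_\gamma(i\omega)=0$, the real and imaginary parts give
\[
\int_0^\infty(h-\gamma)e^up\diff u=\widehat G_\gamma(0)>0,\qquad\int_0^\infty(h-\gamma)e^u|p'|\diff u=0 .
\]
The measures $e^up\diff u$ and $e^u|p'|\diff u$ have tails $M(u)$ and $M(u)+e^up(u)$. By Lemma~\ref{LemTrig}, after normalization, the second one is stochastically larger than the first. It therefore gives the non-decreasing function $h$ a mean at least as large, which is a contradiction.
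\end{proof}

\begin{theorem}[Stability]\label{ThStab}
Let $b$ be non-decreasing and $C^1$, and let $\cJ(k)=J$.
\begin{enumerate}
\item If $\cJ'(k)>0$, then for any $R\geq k$ there exist $C,\gamma,\eps>0$ such that
\[
W_1(\Lambda(t),\pi_k)\leq Ce^{-\gamma t}\,W_1(\Lambda(0),\pi_k),\qquad t\geq0,
\]
whenever $\Lambda(0)\in\cP_R$ and $W_1(\Lambda(0),\pi_k)\leq\eps$.
\item If $\cJ'(k)<0$, then $\pi_k$ is unstable: there are solutions which start in $\cP_k$, arbitrarily close to $\pi_k$, and leave a fixed neighborhood of $\pi_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
As in~\cite{C,CTV1}, we go through a Volterra equation. We use the theorems of Wiener and of Paley and Wiener~\cite[Chapter~2]{GLS}. If $\mu\in L^1(\R_+)$ and $\widehat\mu\neq1$ on the imaginary axis, then $\delta_0-\mu$ has a convolution inverse in $\delta_0+L^1(\R)$. This inverse is supported by $\R_+$ if $\widehat\mu\neq1$ on $\{\Re\xi\geq0\}$.

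Let $f=a-k$ and $\mu(t)=D_t(b-1)$, so that $1-\widehat\mu(\xi)=(1+\xi)\widehat G(\xi)$. Since $w(t)$ and $w_k$ have the same mass, Relation~\eqref{duh} with $\phi=b-1$ reads
\[
f-\mu*f=F+Q,
\]
with
\[
F(t)=\croc{w(0)-w_k,P_{0,t}\phi},\qquad Q(t)=\int_0^t\big[D_{s,t}\phi-D_{t-s}\phi\big]f(s)\diff s .
\]
Fix $0<\eta<b(k)$. As long as $|f|\leq\eps$, the characteristics for the inputs $a$ and $k$ differ by at most $\eps$. The uniform continuity of $b'$ for bounded $t-s$, and Relation~\eqref{decay} for large $t-s$, give
\[
\|P_{s,t}\phi-P_{t-s}\phi\|_{C^1}\leq o(1)e^{-\eta(t-s)}\qquad\text{as }\eps\to0 .
\]
Consequently
\[
|F(t)|\leq Ce^{-\eta t}W_1(\Lambda(0),\pi_k),\qquad |Q(t)|\leq o(1)\int_0^te^{-\eta(t-s)}|f(s)|\diff s .
\]

(1) By Proposition~\ref{PropSpec}, there is $\gamma\in(0,\eta)$ such that $\widehat\mu\neq1$ on $\{\Re\xi\geq-\gamma\}$. Let $S(T)=\sup_{t\leq T}e^{\gamma t}|f(t)|$. As long as $|f|\leq\eps$, one gets $S(T)\leq CW_1(\Lambda(0),\pi_k)+o(1)S(T)$. Choose $\eps$ small, and then $\Lambda(0)$ close enough to $\pi_k$. By continuity $|f|$ never reaches $\eps$, and $S(\infty)\leq2CW_1(\Lambda(0),\pi_k)$. One concludes with Relations~\eqref{decay} and~\eqref{duh}.

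(2) Since $\widehat G(0)<0<G(0)$, the function $\widehat G$ has a real zero $\xi_0>0$. It has finitely many zeros in the right half-plane, so we can choose $\gamma\in(0,\xi_0)$ with no zero on $\{\Re\xi=\gamma\}$. Put $\|f\|=\sup_te^{-\gamma t}|f(t)|$.

Assume that $\pi_k$ is stable. Take $x\in[0,k]$ and $\Lambda(0)=(1-\eps)\pi_k+\eps\delta_x$. Then $\sup|f|\to0$ as $\eps\to0$, and Wiener's theorem gives $\|f\|\leq C\eps+o(1)\|f\|$. Hence $\|Q\|=o(\eps)$, and $(F+Q)/\eps$ converges in this norm to $J\croc{\delta_x-\pi_k,P_t\phi}$. The Laplace transform of $F+Q=f-\mu*f$ vanishes at $\xi_0$. As $P_tb=-\partial_tP_t1$, it follows that $\int_0^\infty e^{-\xi_0t}P_t1(x)\diff t$ does not depend on $x\in[0,k]$. Each $P_t1$ is non-increasing, and must then be constant on $[0,k]$. This gives $G=H>0$, which contradicts $\widehat G(0)<0$.
\end{proof}

\section{Long-Time Asymptotics}\label{sec:conv}
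The following conditions hold in this section and in the Appendix.

\medskip
\noindent{\bf Assumptions C}
\begin{itemize}
\item[(a)] Convexity. {\em The function $b$ is convex and $C^1$ on $\R_+$. On $(0,\infty)$ it is $C^\infty$ and $b'>0$.}
\item[(b)] Shape. {\em On $(0,\infty)$, $b'$ is log-concave and $b'/b^2$ is log-convex.}
\end{itemize}
\medskip

They are satisfied by $\lambda(x+c)^\alpha$ with $\alpha\geq1$ and $c\geq0$, and by $\lambda(e^{\gamma x}-c)$ with $\gamma>0$ and $0\leq c\leq1$. They imply that $m_k(x)$ is smooth for $k,x>0$, and that $n_k>0$. The identity $(k-x)n_k=1-bm_k$ shows that $n_k$ is $C^1$ up to $x=0$.

The coupling $J$ is said to be \emph{regular} if
\begin{itemize}
\item there is no $k>0$ with $\cJ(k)=J$ and $\cJ'(k)=\cJ''(k)=0$;
\item $Jb'(0)\neq1$ in the case $b(0)=0$.
\end{itemize}
By Sard's theorem, almost every $J$ is regular.

We study the limit set of a solution according to the lowest input $k$ that occurs in it. If $b(k)$ exceeds the leak rate $1$, a Lyapunov functional is available. Otherwise the densities can be compared with $w_k$ directly.

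\subsection{The Limit Set}
Fix a solution with bounded initial support, extended by $w(t)=w(0)$ for $t<0$. By Lemma~\ref{LemEx} and Equation~\eqref{weak}, its shifts $\theta_Tw=w(T+\cdot)$, $T\geq0$, are relatively compact for the locally uniform convergence on $\R$. Let $\Omega$ be the set of their limit points as $T\to\infty$. It is compact, connected and invariant under the shifts. Its elements satisfy Relations~\eqref{weak}, \eqref{mild} and~\eqref{duh} on the whole of $\R$. The next lemma is a form of the classical chain recurrence of limit sets~\cite{Con}.

\begin{lemma}\label{LemOm}
Let $V$ be continuous on $\Omega$ and $\min V<c<\max V$. It is impossible that $t\mapsto V(\theta_tw)$ be strictly decreasing near $0$ for all $w\in\Omega$ with $V(w)=c$. The same holds with ``increasing''.
\end{lemma}
\begin{proof}
Otherwise, on $\Omega$, $V(w)\leq c$ implies $V(\theta_tw)<c$ for all $t>0$. Extend $V$ continuously to the space of paths, and let $v(T)$ be its value at the shift by $T$ of the original solution. By compactness, for large $T$, $v(T)\leq c$ implies $v(T+1)<c$. Since the shifts accumulate at a minimizer of $V$ on $\Omega$, one has $v<c$ on arbitrarily late intervals of length $1$. Hence $v<c$ eventually, which contradicts $\max V>c$. For the second claim, consider $-V$.
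\end{proof}

For $w\in\Omega$, the support of $w(t)$ is contained in $[0,\bar x(t)]$, where $\bar x(t)=\int_{-\infty}^te^{s-t}a(s)\diff s$. Suppose that $\inf a>0$. One can then let $t_0\to-\infty$ in Relation~\eqref{mild}. The map $s\mapsto x_{s,t}(0)$ has derivative $-a(s)e^{s-t}$ and range $[0,\bar x(t))$. Thus $w(t)$ has a $C^1$ density on this interval, given by
\begin{equation}\label{dens}
w(t,x_{s,t}(0))=e^{t-s}P_{s,t}1(0)=\exp\left(\int_s^t\big[1-b(x_{s,u}(0))\big]\diff u\right).
\end{equation}
Let $y=\partial_x\log w$, and denote by a dot the derivative along a characteristic $t\mapsto x_{s,t}(0)$. Differentiating~\eqref{dens} in $s$, one obtains
\[
y=e^{t-s}\left(\frac{1-b(0)}{a(s)}-\int_s^te^{s-u}b'(x_{s,u}(0))\diff u\right).
\]
Hence
\begin{equation}\label{eqy}
\dot y=y-b'(x),\qquad y(s,0)=\frac{1-b(0)}{a(s)} .
\end{equation}

\subsection{A Lyapunov Functional}
Assume here that $b(0)<1$, and define $x_1>0$ by $b(x_1)=1$. Put
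\[
X=x-x_1,\qquad d(x)=\frac{b(x)-1}{X}=\int_0^1b'(x_1+uX)\diff u .
\]
The function $d$ is positive, non-decreasing and $C^1$ on $\R_+$, and $b'=d+Xd'$. We introduce the weights
\[
\psi_r(x)=\frac{m_k(x_1)-m_k(x)}{n_k(x_1)}\ \text{ with } k=x_1+\frac1r,\ \text{ if }r>0;\qquad\psi_r(x)=X\ \text{ if }r\leq0 .
\]
Each $\psi_r$ is increasing, with $\psi_r(x_1)=0$ and $\psi_r'(x_1)=1$. For $r>0$ and $rX<1$,
\begin{equation}\label{psiprime}
\psi_r'(x)=\frac{n_k(x)}{n_k(x_1)}=\frac{1}{1-rX}\,\frac{1-b(x)m_k(x)}{1-m_k(x_1)} .
\end{equation}
Since $m_k\to0$ uniformly as $k\to\infty$, the map $(r,x)\mapsto\psi_r'(x)$ is continuous at $r=0$. It thus extends continuously to $[-\infty,+\infty]\times\R_+$.

The following inequality is the core of the argument. It is proved in the Appendix.

\begin{proposition}\label{PropI}
Let $x>0$ with $x\neq x_1$, let $\rho>0$, and let $\zeta\in\R$ satisfy $X\zeta<1$ and $\zeta\neq\rho$. Then
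\begin{multline*}
I(x,\rho,\zeta)=\left(1+\frac{Xd'}{d}(1-X\zeta)\right)\int_\rho^\zeta(r-\rho)\psi_r\diff r\\
-X\int_\rho^\zeta(\zeta-r)\big[(1-\rho X)\psi_r'-\rho b\psi_r\big]\diff r
\end{multline*}
is positive. All functions are evaluated at $x$.
\end{proposition}

Suppose that the minimum of $a(0)$ over $\Omega$ is larger than $x_1$. For $w\in\Omega$, set
\[
\rho=\frac1{a-x_1},\qquad z=d-y,\qquad\zeta=-\frac{y}{Xz}.
\]
By Relation~\eqref{eqy},
\[
\dot z=z+\frac{d'}\rho,\qquad z(s,0)=(1-b(0))\Big(\frac1{x_1}-\frac1{a(s)}\Big)>0 .
\]
Hence $1/C\leq z\leq Ce^{t-s}$ on the characteristic started at time $s$. Moreover $1-X\zeta=d/z>0$, and $\zeta=\rho$ at $x=0$. For the profile $w_k$, the function $\zeta$ is constant and equal to $1/(k-x_1)$. One can thus read $\zeta(t,x)$ as the label of the stationary profile that has the same logarithmic slope as $w(t)$ at $x$.

Let $\Psi$ be a primitive on $(x_1,\infty)$ of
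\[
\Psi'(k)=\frac{\cJ(k)-J}{(k-x_1)^3\,n_k(x_1)},
\]
and define
\[
\Phi=Xz\int_\rho^\zeta(\zeta-r)\psi_r(x)\diff r,\qquad\cV(t)=\croc{w(t),\Phi(t,\cdot)}+\Psi(a(t)).
\]

\begin{proposition}[Lyapunov Functional]\label{PropLyap}
If the minimum of $a(0)$ over $\Omega$ is larger than $x_1$, then $\cV(0)$ is a continuous function on $\Omega$ and, for $t_1<t_2$,
\begin{equation}\label{diss}
\cV(t_2)-\cV(t_1)=-\int_{t_1}^{t_2}\croc{w(t),\frac z\rho\,I(\cdot,\rho,\zeta)}\diff t\leq0 .
\end{equation}
If equality holds, then $w(t)=w_k$ and $\cV(t)=\Psi(k)$ on $[t_1,t_2]$, for some $k$ with $\cJ(k)=J$.
\end{proposition}
\begin{proof}
Since $X(\zeta-\rho)=1-d/z-\rho X$, the quantity $\Phi$ is the product of $\frac z2(1-d/z-\rho X)^2$ and of an average over $r$ of $\psi_r(x)/X$. This last ratio is positive and bounded, and it tends to $1$ as $x\to x_1$, uniformly in $r$. Thus $\Phi$ is a continuous function of $(\rho,x,z)$, including at $x=x_1$, and $0\leq\Phi\leq Ce^{t-s}$. By Relation~\eqref{decay}, $P_{s,t}1(0)\leq Ce^{-(1+\eta)(t-s)}$ for some $\eta>0$. The integral
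\[
\croc{w(t),\Phi}=\int_{-\infty}^ta(s)P_{s,t}1(0)\,\Phi(t,x_{s,t}(0))\diff s
\]
is therefore finite and, by dominated convergence, continuous on $\Omega$.

The same bounds show that $\partial_xw$ is integrable and that $w(t,x)\to0$ as $x\uparrow\bar x(t)$. From the definitions,
\[
Xz(\zeta-\rho)\,w=-\rho\big[\partial_x((a-x)w)+bw\big].
\]
An integration by parts, with $w(t,0)=1$, gives for any $C^1$ function $\phi$
\begin{equation}\label{ipp}
\croc{w,\phi\,Xz(\zeta-\rho)}=\rho\big[a\phi(0)+\croc{w,\cL_a\phi}\big].
\end{equation}
The bracket vanishes for constant $\phi$, and it equals $\cJ(a)-J$ for $\phi=m_a$. As $\rho'=-\rho^2a'$, it follows that
\begin{equation}\label{pot}
\rho'\croc{w,\psi_\rho\,Xz(\zeta-\rho)}=\Psi'(a)\,a' .
\end{equation}

Along a characteristic, $\dot x=1/\rho-X$. The derivatives of $Xz$ and of $Xz\zeta=-y$ are $(z+Xd')/\rho$ and $z+Xd'$. For fixed $r$, the derivative of $Xz(\zeta-r)$ is thus $-(z+Xd')(r-\rho)/\rho$. Using $1/z=(1-X\zeta)/d$, one gets for $x\neq x_1$
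\[
\dot\Phi-b\Phi=-\rho'\,\psi_\rho\,Xz(\zeta-\rho)-\frac z\rho\,I(x,\rho,\zeta).
\]
A characteristic starts with $\Phi=0$. It crosses $x_1$ only once, and $\Phi$ is continuous there. Multiply the last identity by $a(s)P_{s,t}1(0)$, and integrate it over $t\in[\max(s,t_1),t_2]$ and then over $s\leq t_2$. On the right-hand side the first term is absolutely integrable, and the second one has a constant sign by Proposition~\ref{PropI}. Fubini's theorem and Relation~\eqref{pot} give~\eqref{diss}.

In case of equality, $\zeta=\rho$ almost everywhere. By Relations~\eqref{weak} and~\eqref{ipp}, $w$ is then constant on $[t_1,t_2]$. It is therefore some $w_k$, and $\Phi=0$.
\end{proof}

\subsection{Convergence}
We can now prove the main result.

\begin{theorem}[Convergence to Equilibrium]\label{ThConv}
Suppose that Assumptions~C hold and that $J$ is regular. For every initial distribution with bounded support, $\Lambda(t)$ converges in $W_1$, as $t\to\infty$, to an invariant distribution of Equation~\eqref{MV}.
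\end{theorem}
\begin{proof}
Let $k$ be the minimum of $a(0)$ over $\Omega$, so that $a\geq k$ on $\R$ for every element of $\Omega$. We show that $\Omega$ consists of a single constant path.

\medskip\noindent\emph{Case 1: $b(0)<1$ and $k>x_1$.}
Since $J$ is regular, the equation $\cJ(l)=J$ has finitely many roots $l$ in the compact range of $a$. By Proposition~\ref{PropLyap}, $\cV$ is strictly decreasing at every level other than the corresponding values $\Psi(l)$. By Lemma~\ref{LemOm}, $\cV$ is constant on $\Omega$. Each element of $\Omega$ is then one of the constant paths $w_l$, and $\Omega$ is connected.

\medskip\noindent\emph{Case 2: $k=0$.}
Then $b(0)=0$, and $w(0)=J\delta_0$ for some $w\in\Omega$. The function $N(t)=\croc{w(t),x}$ satisfies
\[
N'=\croc{w,(J-x)b(x)-x},\qquad|N'|\leq CN,\qquad a\leq CN .
\]
Hence $a(s)\leq C\min(1,N(0)e^{C|s|})$, and $\bar x(0)$ is small when $N(0)$ is small, uniformly on $\Omega$. For small $x>0$, the quantity $(J-x)b(x)-x$ has the sign of $Jb'(0)-1\neq0$. So does $N'$ when $N$ is small and positive. Lemma~\ref{LemOm} gives $N=0$ on $\Omega$.

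\medskip
In the remaining cases $k>0$. A characteristic which is in $[0,k)$ has been there since its start, where $w=w_k=1$. By Relation~\eqref{dens}, the derivative along it of $\log(w/w_k)$ is
\begin{equation}\label{comp}
(a-k)\,\frac{b(x)-1}{k-x}.
\end{equation}

\noindent\emph{Case 3: $b(0)\geq1$.}
By~\eqref{comp}, $w(t)\geq w_k$ for all $w\in\Omega$. At a point where $a(0)=k$, one has $\croc{w(0)-w_k,b}=0$, so $w(0)=w_k$ and $\cJ(k)=J$. The masses being equal, $w(t)=w_k$ throughout $\Omega$.

\medskip\noindent\emph{Case 4: $b(0)<1$ and $0<k\leq x_1$.}
By~\eqref{comp}, for all $w\in\Omega$ the difference $w-w_k$ is non-positive on $[0,k)$. It is non-negative on $[k,\infty)$. Let $f=a-k\geq0$. Relations~\eqref{weak} and~\eqref{stat} give
\begin{equation}\label{fprime}
f=\croc{w-w_k,b},\qquad f'=f\,\big[b(0)+\croc{w,b'}\big]+\croc{w-w_k,\cL_kb}.
\end{equation}
At a point where $f=0$, one has $f'=0$ as well, and so
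\[
\croc{w-w_k,\,(k-x)b'+(b(k)-b)b}=0 .
\]
This test function has the sign of $k-x$ for $x>0$. Hence $w=w_k$ at such a point, and $\cJ(k)=J$.

Put $N=\croc{w_k-w,m_k}$. The difference $w-w_k$ has mass $0$ and changes sign at $k$. Both $N$ and $f$ are therefore bounded above and below on $\Omega$ by positive multiples of $\int|x-k|\,|w-w_k|\diff x$. In particular $\min N=0$, $|\croc{w-w_k,n_k}|\leq CN$ and, by~\eqref{fprime}, $|f'|\leq CN$. Relations~\eqref{weak} and~\eqref{slope} give
\begin{equation}\label{Nprime}
N'=f\,\big[-\cJ'(k)+\croc{w-w_k,n_k}\big].
\end{equation}
It is enough to show that $N'$ has a fixed strict sign when $N$ is small and positive. Lemma~\ref{LemOm} then gives $N=0$, that is $w=w_k$, on $\Omega$. This is clear if $\cJ'(k)\neq0$.

Suppose that $\cJ'(k)=0$, so that $\cJ''(k)\neq0$ and $|N'|\leq CN^2$. Take a sequence $w^j\in\Omega$ with $\eps_j=N^j(0)$ positive and tending to $0$. Since $1/N^j$ is Lipschitz uniformly in $j$, the ratio $N^j(t)/\eps_j$ tends to $1$ and is at most $1+C|t|$. Along a subsequence, $f^j/\eps_j$ thus converges locally uniformly to a function $\bar f$ with $1/C\leq\bar f\leq C$. Relation~\eqref{duh} with $t_0=-\infty$ and dominated convergence give
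\[
\lim_{j\to\infty}\frac{1}{\eps_j}\croc{w^j(t)-w_k,\phi}=\int_0^\infty\bar f(t-s)D_s\phi\diff s .
\]
For $\phi=1$ this says that $G*\bar f=0$ on $\R$. By Proposition~\ref{PropSpec}, the Fourier transform of $\bar f$ is supported by $\{0\}$. Being bounded, $\bar f$ is constant. Relation~\eqref{duh} also holds for the stationary profile $w_l$, with input $l$. Together with~\eqref{slope}, it gives
\[
\int_0^\infty D_sn_k\diff s=\lim_{l\to k}\frac{\croc{w_l-w_k,n_k}}{l-k}=-\frac{\cJ''(k)}2 .
\]
By~\eqref{Nprime}, $(N^j)'(0)/\eps_j^2$ converges to $-\bar f^2\cJ''(k)/2$. The sequence was arbitrary, so $N'$ has the sign of $-\cJ''(k)$ when $N$ is small and positive. The theorem is proved.
\end{proof}

\section{Super-Linear Power Firing Functions}\label{sec:pow}
In this section $b(x)=\lambda x^\alpha$, with $\lambda>0$ and $\alpha>1$. For $\alpha=2$, the count of invariant distributions that follows from the next lemma is due to Cormier~\cite{C}.

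\begin{lemma}\label{LemJ}
The function $\sigma\mapsto\log\cJ(e^\sigma)$ has a positive second derivative, and it tends to $+\infty$ as $\sigma\to\pm\infty$.
\end{lemma}
\begin{proof}
With $g(t)=\int_0^t(1-e^{-u})^\alpha\diff u$, one has
\[
\cJ(k)=k\int_0^\infty e^{-\lambda k^\alpha g(t)}\diff t=k\int_0^\infty g^{-1}\Big(\frac s{\lambda k^\alpha}\Big)e^{-s}\diff s .
\]
Since $g(t)\leq\min(t,t^{\alpha+1})$, one gets $C\cJ(k)\geq\max(k^{1-\alpha},k^{1/(\alpha+1)})$. This gives the limits.

Let $\ell(\sigma)=\log g^{-1}(e^\sigma)$. With $t=g^{-1}(e^\sigma)$,
\[
\ell'(\sigma)=\frac{g(t)}{tg'(t)}=\int_0^1\left(\frac{1-e^{-ut}}{1-e^{-t}}\right)^\alpha\diff u .
\]
The derivative with respect to $\log t$ of the logarithm of the integrand is
\[
\alpha\left(\frac{ut}{e^{ut}-1}-\frac t{e^t-1}\right)\in(0,\alpha).
\]
Hence $0<\ell'<1$ and $0<\ell''<\alpha$, and one can differentiate twice under the integral. The second derivative of $\log\cJ(e^\sigma)$ is $\alpha^2$ times the sum of a mean of $\ell''$ and a variance of $\ell'$.
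\end{proof}

Thus $\cJ$ has a unique critical point $k_c$, which is a non-degenerate minimum. Put $J_c=\cJ(k_c)$. For $J>J_c$, denote by $k_-<k_c<k_+$ the two solutions of $\cJ(k)=J$.

\begin{theorem}[Phase Diagram]\label{ThPow}
Let $b(x)=\lambda x^\alpha$ with $\lambda>0$ and $\alpha>1$, and let $\Lambda(0)$ have bounded support.
\begin{enumerate}
\item If $J<J_c$, then $\Lambda(t)$ converges to $\delta_0$.
\item If $J=J_c$, then $\Lambda(t)$ converges to $\delta_0$ or to $\pi_{k_c}$.
\item If $J>J_c$, the invariant distributions are $\delta_0$, $\pi_{k_-}$ and $\pi_{k_+}$, and $\Lambda(t)$ converges to one of them. The distribution $\delta_0$ is stable, $\pi_{k_-}$ is unstable and $\pi_{k_+}$ is exponentially stable. For any $R\geq k_+$, the basins of $\delta_0$ and $\pi_{k_+}$ are open in $\cP_R$. Every continuous path in $\cP_R$ from one basin to the other contains a distribution attracted by $\pi_{k_-}$.
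\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{LemJ} and since $b'(0)=0$, every $J>0$ is regular. The convergence statements follow from Theorem~\ref{ThConv}. As $\cJ'(k_-)<0<\cJ'(k_+)$, Theorem~\ref{ThStab} applies to $\pi_{k_\pm}$.

The stability of $\delta_0$ is proved in~\cite{RT} for initial distributions with small support, and we need it for $W_1$. Take $0<\eps<k_-/2$ such that $Jb(2\eps)\leq\eps$. If $\Lambda(0)\in\cP_R$ is close enough to $\delta_0$, the mass $p$ that it gives to $(\eps,R]$ satisfies $Jb(R')p<\eps$ and $R'p<\eps$. A neuron that started in $[0,\eps]$, or that has already fired, is below $u(t)=x_{0,t}(\eps)$. Hence $a<Jb(u)+\eps$. Since $u'=a-u$, both $u$ and $a$ stay below $2\eps$. Therefore $W_1(\Lambda(t),\delta_0)\leq3\eps$ for all $t$, and the limit of $\Lambda(t)$ can only be $\delta_0$.

Both stable states thus attract a neighborhood in each $\cP_R$, so their basins are open by Lemma~\ref{LemEx}. A path that meets both basins is connected, and cannot be covered by these two disjoint open sets.
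\end{proof}

This is the behavior suggested by the simulations of~\cite{RT}. Two questions are left open. We have not shown that the set attracted by $\pi_{k_-}$ is a hypersurface. We also do not know whether Theorem~\ref{ThConv} holds, as Theorem~\ref{ThStab} does, for every non-decreasing firing function.

\section*{Appendix}
This appendix proves Proposition~\ref{PropI}. Assumptions~C hold and $b(0)<1$. The function $1/b(x)=\int_0^\infty(b'/b^2)(x+u)\diff u$ is log-convex, so $b$ is log-concave. In particular
\begin{equation}\label{lc}
\frac{b''}{b'}\leq\frac{b'}b\leq\frac{2b'}{1+b}\qquad\text{on }[x_1,\infty).
\end{equation}

\subsection*{The Mean Time to the Next Spike}
Fix $k>x_1$ and drop the index $k$. All functions are considered on $(0,\infty)$. Put
\[
v=k-x,\qquad B=1-bm=vn,\qquad\nu=-\partial_km,\qquad\cR g=\int_0^\infty P_tg\diff t .
\]
The operator $\cR$ is positive, and $\cR g(x)$ only involves the values of $g$ between $x$ and $k$. Any $C^1$ function $u$ satisfies $u=\cR(-\cL u)$. One has $m=\cR1$. Differentiating $\cL m=-1$ in $k$ and in $x$ gives
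\begin{equation}\label{eqn}
\nu=\cR n,\qquad vn'=(1+b)n-b'm .
\end{equation}

The following \emph{sign principle} is used repeatedly. Let $u$ be $C^1$ on an interval containing $k$. Suppose that $vu'\geq cu$ there, for a continuous function $c$ with $c(k)>0$. Then $u\leq0$ on this interval. Indeed, along $x_t=k+(x-k)e^{-t}$, the quantity $u(x_t)\exp(-\int_0^tc(x_s)\diff s)$ is non-decreasing and tends to $0$.

\begin{lemma}\label{LemM}\
\begin{enumerate}
\item $n$ is non-increasing on $[x_1,\infty)$, and $\nu\leq mn$ on $[x_1,k]$.
\item For $0<x<x'<k$, the ratio $B(x')/B(x)$ is at most $1$ and is non-decreasing in $k$.
\item $n'/n+n/m\leq d'/d$ on $[x_1,k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Differentiate the second identity of~\eqref{eqn}, and use it again to eliminate $n$. This gives
\[
vn''=\Big(2+b+\frac{2vb'}{1+b}\Big)n'+m\Big(\frac{2b'^2}{1+b}-b''\Big).
\]
By~\eqref{lc} and the sign principle, $n'\leq0$ on $[x_1,\infty)$. It follows that $\nu=\cR n\leq n\,\cR1$ on $[x_1,k]$.

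(2) Let $p=b'/b^2$ and $u=n/p>0$. As $bm=1-vn$, Relation~\eqref{eqn} becomes
\[
\frac vb\,u'=\gamma u-1,\qquad\gamma=1+\frac1b\left[1+v\Big(\frac{b'}b-\frac{p'}p\Big)\right].
\]
The functions $b'/b$ and $-p'/p=2b'/b-b''/b'$ are positive and non-increasing. Hence $\gamma'\leq0$ on $(0,k]$, and on this interval
\[
vu''=b\big(\gamma-(v/b)'\big)u'+b\gamma'u\leq b\big(\gamma-(v/b)'\big)u' .
\]
The sign principle, applied to $-u'$, shows that $u$ is non-decreasing on $(0,k]$.

Now $B/b=1/b-m=\cR(vp)$, and so
\[
\partial_k\log B=\frac{b\nu}{B}=\frac{\cR(up)}{\cR(vp)} .
\]
At a point $x<k$, this is the mean over $(x,k)$ of the non-decreasing function $u/v$. It is taken for the weight $p\exp(-\int_{x_1}^{\cdot}b/v)$, which does not depend on $x$. Thus $\partial_k\log B$ is non-decreasing in $x$, which is the monotonicity claimed. Finally, the ratio tends to $1$ as $k\to\infty$.

(3) Put $\beta=b''/b'$ and $\vartheta=d'/d$. For $X>0$, since $\beta$ is non-negative and non-increasing and $b'$ is non-decreasing,
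\[
d'(x)=\int_0^1u\,b''(x_1+uX)\diff u\geq\beta(x)\int_0^1u\,b'(x_1+uX)\diff u\geq\frac{\beta(x)d(x)}2 .
\]
The identity $b'=d(1+X\vartheta)$ gives $(1+X\vartheta)(2\vartheta-\beta)=X(\vartheta^2-\vartheta')$. Hence
\begin{equation}\label{schw}
2\vartheta\geq\beta\quad\text{ and }\quad\vartheta^2\geq\vartheta'\qquad\text{on }[x_1,\infty).
\end{equation}
Let $\chi=n/m$, $\Gamma=-n'/n\geq0$ and $u=\chi-\Gamma-\vartheta$. We have to show that $u\leq0$. Note that $\chi'=\chi(u+\vartheta)$. Relation~\eqref{eqn} reads $b'/\chi=1+b+v\Gamma$, so $\chi\leq b'/(1+b)$ on $[x_1,k]$. Differentiating this identity and substituting $\Gamma'=\chi'-\vartheta'-u'$, one gets
\begin{multline*}
vu'=\Big[1+\frac{b'}\chi+v(\chi+\vartheta)\Big]u+\big[b'-\chi+(2+b)\vartheta-(1+b)\beta\big]\\
+v\big[(2\vartheta-\beta)\Gamma+\vartheta^2-\vartheta'\big].
\end{multline*}
By~\eqref{schw}, the last bracket is non-negative, and the second one is at least $bb'/(1+b)-b\beta/2$. This is non-negative by~\eqref{lc}. The sign principle concludes the proof.
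\end{proof}

\subsection*{Inequalities for the Weights}
For $r\neq0$, define
\[
A_r=\partial_r(r\psi_r)-X\psi_r',\qquad E_r=X^2\psi_r'+bX\psi_r-\partial_r\psi_r .
\]
For $X<0$, put $\delta=1-b'/d=|X|d'/d\geq0$.

\begin{lemma}\label{LemPsi}
For $r>0$ and $x>0$ with $x\neq x_1$:
\begin{enumerate}
\item $A_r+rE_r>0$;
\item $E_r\geq0$;
\item $A_r\geq0$ if $0<rX<1$;
\item if $X<0$, then $A_r\geq-\delta|\psi_r|$, and $r\mapsto(1+r|X|)|\psi_r|$ is non-decreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=x_1+1/r$ and $\tau=rX$, so that $\tau<1$ if and only if $x<k$. An index $1$ denotes the value at $x_1$. Put
\[
\Delta=m_1-m,\qquad\varphi=1-m=\cR(b-1),\qquad s=\frac\nu r+Xn,\qquad\sigma=\frac{s_1}{\varphi_1}.
\]
One has $\varphi_1=B_1=n_1/r>0$. Hence $r\psi_r=\varphi/\varphi_1-1$, and $\sigma=\nu_1/n_1\leq m_1$ by Lemma~\ref{LemM}(1).

The operator $S=(k-x_1)\partial_k+X\partial_x$ commutes with $v\partial_x$, and $s=S\varphi$. Applying it to $\cL\varphi=1-b$ gives
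\[
\cL s=-Xb'm,\qquad\text{that is}\qquad s=\cR(Xb'm).
\]
Moreover $rA_r=-S(r\psi_r)$ and $A_r+rE_r=(1+b\tau)\psi_r-X(1-\tau)\psi_r'$. Therefore
\begin{equation}\label{AE}
n_1A_r=\sigma\varphi-s,\qquad n_1(A_r+rE_r)=b\tau\Delta+\Delta-\tau B .
\end{equation}

(1) The term $b\tau\Delta$ is positive. If $X>0$, Lemma~\ref{LemM}(1) gives $\Delta\geq Xn\geq X(1-\tau)n=\tau B$. If $X<0$, Lemma~\ref{LemM}(2) gives $-\Delta=\int_x^{x_1}B/v\leq r|X|B(x)=-\tau B$.

(2) Assume first that $\tau\leq1/2$. By Relation~\eqref{psiprime} and Lemma~\ref{LemM}(2), the difference $\partial_r\psi_r'-X\psi_r'/(1-rX)$ is non-positive if $X>0$ and non-negative if $X<0$. In both cases,
\[
\partial_r\psi_r(x)\leq\int_0^X\frac u{1-ru}\,\psi_r'(x_1+u)\diff u .
\]
If $X<0$, then $\psi_r'(x_1+u)\leq B(x)/B_1=(1+r|X|)\psi_r'(x)$ for $u\in[X,0]$, and the integral is at most $X^2\psi_r'(x)$. If $0<\tau\leq1/2$, it is at most $\int_0^X2u\,\psi_r'(x_1+u)\diff u$. This is bounded by $X\psi_r(x)$ because $\psi_r'$ is non-increasing on $[x_1,\infty)$, and $b(x)\geq1$. In both cases $E_r\geq0$.

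Assume now that $\tau\geq1/2$. Then $v\leq X$, so $\Delta\geq Xn\geq B^+$. By convexity of $b$, $s\geq\cR((b-1)m)$. If $x\geq k$, the right-hand side is at least $m\varphi$, because $m$ is decreasing. If $x<k$, it is at least $(\varphi-B)m$, because $(b-1)m=\varphi-B$ is non-decreasing on $[x,k]$. Hence $s\geq m\varphi-mB^+$. Since $\sigma\leq m+\Delta$ and $\varphi>0$, Relation~\eqref{AE} gives
\[
n_1rE_r=b\tau\Delta+\Delta-\tau B+s-\sigma\varphi\geq\tau(b\Delta-B)+m(\Delta-B^+)\geq0 .
\]

(3) By Relation~\eqref{eqn}, $n(1+m)=b'm^2+mB\,(n'/n+n/m)$. On $[x_1,k]$, parts (1) and (3) of Lemma~\ref{LemM} and the identity $1/r=v+X$ give
\[
s\leq mB+Xn(1+m)\leq mB\Big(1+\frac{Xd'}d\Big)+Xb'm^2=\frac{b'}d\,m\varphi .
\]
Consequently
\[
v\varphi^2\,(s/\varphi)'=\varphi\,\cL s-s\,\cL\varphi=X\,(s\,d-b'm\varphi)\leq0 .
\]
Thus $s\leq\sigma\varphi$ on $[x_1,k]$, that is $A_r\geq0$.

(4) For $X<0$, one has $d(x)/b'(x)=\int_0^1b'(x+u|X|)/b'(x)\diff u$. As $b'$ is non-decreasing and log-concave, this ratio is non-increasing on $(0,x_1)$, and so is $\delta$. On this interval $\sigma\leq m_1\leq m$ and $m_1<1$, so
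\begin{align*}
\cL(\sigma\varphi-s)&=|X|(\sigma d-b'm)\leq\delta\,m_1(1-b),\\
\cL(m-m_1)&=bm_1-1\leq-m_1(1-b).
\end{align*}
Fix $x<x_1$, and let $u=\sigma\varphi-s+\delta(x)(m-m_1)$. Then $\cL u\leq0$ on $[x,x_1]$, so $u\exp(-\int_{x_1}^{\cdot} b/v)$ is non-increasing there. Since $u(x_1)=0$, one gets $u(x)\geq0$, which is the first claim. The second one follows from Lemma~\ref{LemM}(2) and
\[
(1+r|X|)|\psi_r(x)|=\int_0^{|X|}\frac{1+r|X|}{1+ru}\,\frac{B(x_1-u)}{B(x_1)}\diff u .\qedhere
\]
\end{proof}

\subsection*{Proof of Proposition~\ref{PropI}}
Write $I=I_0+I_1$, where
\[
I_1=\frac{d'}d\,(1-X\zeta)\int_\rho^\zeta(r-\rho)X\psi_r\diff r\geq0 .
\]
As a function of $\zeta\in\R$, $I_0$ is $C^1$ and $I_0(\rho)=I_0'(\rho)=0$. For $r\neq0$,
\[
I_0''(r)=\psi_r+(r-\rho)\partial_r\psi_r-X(1-\rho X)\psi_r'+\rho bX\psi_r=A_r+\rho E_r .
\]
For $r<0$, this equals $\rho X^2(1+b)>0$. For $0<r\leq\rho$, it is at least $A_r+rE_r>0$, by parts (1) and (2) of Lemma~\ref{LemPsi}. Thus $I_0$ is strictly convex on $(-\infty,\rho]$, which settles the case $\zeta<\rho$.

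Let $\zeta>\rho$. For $r\in(\rho,\zeta)$, Lemma~\ref{LemPsi}(1) gives
\[
I_0''(r)=\Big(1-\frac\rho r\Big)A_r+\frac\rho r\,(A_r+rE_r)>\Big(1-\frac\rho r\Big)A_r .
\]
If $X>0$, then $rX<X\zeta<1$. By Lemma~\ref{LemPsi}(3), $I_0''>0$ on $(\rho,\zeta)$, and $I>0$.

If $X<0$, put $t=|X|$. By Taylor's formula and Lemma~\ref{LemPsi}(4),
\[
I>\delta\int_\rho^\zeta\Big(1-\frac\rho r\Big)|\psi_r|\,\big[(1+t\zeta)r-(\zeta-r)\big]\diff r
=\delta\int_0^\zeta U(r)\,\frac{(1+t\zeta)r-(\zeta-r)}{(1+tr)^3}\diff r,
\]
where $U(r)=(1-\rho/r)^+(1+tr)^3|\psi_r|$ is non-decreasing. The fraction changes sign once, from negative to positive. Its integral over $(0,\zeta)$ is $0$, since
\[
(1+t\zeta)\int_0^\zeta\frac{r\diff r}{(1+tr)^3}=\frac{\zeta^2}{2(1+t\zeta)}=\int_0^\zeta\frac{(\zeta-r)\diff r}{(1+tr)^3}.
\]
Its integral against $U$ is therefore non-negative, and $I>0$. The proposition is proved.\qed

\end{document}
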